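\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd,mathrsfs}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sW}{\mathscr{W}}
\newcommand{\sma}{\wedge}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\zm}[1]{\langle #1\rangle}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}

\title[Recognition of equivariantly linear functors]
{A short proof of the recognition theorem\\ for equivariantly linear functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a compact Lie group. Blumberg showed that a continuous functor
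on finite $G$--CW--complexes deloops along all representations exactly when
it is excisive and compatible with Atiyah duality for orbits. We give a
short proof. A rotation shows that the fiber of the delooping map has null
structure maps, and one commutative square, attached to a minimal orbit,
then shows that this fiber vanishes. The converse is a calculation with the
triangle identities.

Blumberg also states the orbit condition in terms of the Wirthm\"uller map.
We prove that this form is sufficient. An example for $G=S^1$ shows that, as
originally stated, it is not necessary. We give two corrections, each of
which is necessary and sufficient.
\end{abstract}

\maketitle

\section{Introduction}

Segal's approach to infinite loop spaces \cite{segal} rests on the fact that
an excisive functor supplies its own deloopings. If a based continuous
functor $Z$ carries homotopy pushouts to homotopy pullbacks, then
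$Z(A)\simeq\Omega Z(\Sigma A)$. In the presence of a compact Lie group $G$
one wants deloopings along every representation, and excision accounts only
for the trivial ones. Blumberg \cite[Theorem 1.2]{blumberg} identified the
missing condition, which concerns the orbits $G/H$. Our aim is to give a
simpler proof of his theorem.

Fix a complete $G$--universe $U$. The objects of the category $\sW_G$ are the
based $G$--spaces homeomorphic to finite $G$--CW--complexes. Its morphism
spaces are the spaces $\Map_0(A,B)$ of all based maps, on which $G$ acts by
conjugation. A \emph{$\sW_G$--space} is a functor $Z$ from $\sW_G$ to based
$G$--spaces which is continuous and equivariant on morphism spaces and has
$Z(*)=*$. We call $Z$ \emph{stable} if the adjoint structure map
\[
\sigma\colon Z(A)\longrightarrow\Omega^VZ(S^V\sma A)
\]
is a weak $G$--equivalence for all $A\in\sW_G$ and all $V\subset U$.
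Equivalently, $\{Z(A\sma S^V)\}$ is an $\Omega$--$G$--prespectrum for every
$A$. Blumberg's conditions are the following; the maps in them are recalled
in Section~\ref{s:maps}.

\begin{enumerate}
\item[(1)] The image under $Z$ of every $G$--homotopy pushout square is a
$G$--homotopy pullback square.
\item[(2)] For every orbit $G/H$ embedded in a representation $E\subset U$,
with normal Thom space $T$, and for every $X\in\sW_G$, the map
\[
\xi_X\colon Z(T\sma X)\longrightarrow\Map_0(G/H_+,Z(S^E\sma X))
\]
is a weak $G$--equivalence.
\item[(2$'$)] For every orbit $G/H$, with tangent $H$--representation $L$,
and for every $X\in\sW_H$, the map
\[
\omega_X\colon Z(G_+\sma_HX)\longrightarrow\Map_H(G_+,Z(S^L\sma X))
\]
is a weak $G$--equivalence.
\end{enumerate}

In (2$'$) the functor $Z$ is extended to $H$--spaces by prolongation. Write
$\hat Z(Y)=\hocolim_{R\subset U}\Omega^RZ(Y\sma S^R)$ for the stabilization
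of this extension.

\begin{thm}\label{t:main}
For a compact Lie group $G$ and a $\sW_G$--space $Z$, the following are
equivalent.
\begin{enumerate}
\item[(a)] $Z$ is stable.
\item[(b)] $Z$ satisfies $(1)$ and $(2)$.
\item[(c)] $Z$ satisfies $(1)$, and satisfies $(2')$ whenever $S^L\sma X$ is
an $H$--homotopy retract of a finite $G$--CW--complex.
\item[(d)] $Z$ satisfies $(1)$, and satisfies $(2')$ for all $H$ and $X$ once
$Z(S^L\sma X)$ is replaced by $\hat Z(S^L\sma X)$.
\end{enumerate}
In particular, $(1)$ and $(2')$ imply stability. If $G$ is finite, the
converse also holds. In {\rm(b)} it is enough to use one embedding of each
orbit.
\end{thm}

Blumberg's statement consists of four implications. Theorem~\ref{t:main}
contains three of them unchanged. The fourth says that a stable functor
satisfies (2$'$) without qualification, and this is false.

\begin{prop}\label{p:counter}
For $G=S^1$ there is a $\sW_G$--space all of whose values are
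$G$--contractible, so that it is stable, but which does not satisfy $(2')$.
\end{prop}

The reason is that stability does not control the prolongation of $Z$ to
arbitrary $H$--spaces. Statements (c) and (d) repair this, the first by
restricting the spaces and the second by deriving the prolongation.

The proof of sufficiency in \cite{blumberg} adapts the argument of Segal
\cite{segal2} and Shimakawa \cite{shimakawa} for finite groups, of which
there is a detailed modern account in \cite{mmo}. One gives the unit sphere
of $V$ a regular equivariant cell structure and extends (2) from orbits to
thickened cells. One then extends it to thickened subcomplexes, checking at
each stage that the thickenings glue correctly. The proof of necessity uses
an equivariant version of Lydakis' assembly theorem and the homotopy theory
of $G$--prespectra.

We avoid all of these steps. For sufficiency, let $F$ be the homotopy fiber
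of $\sigma$. It inherits (1) and (2), and its structure maps
$S^V\sma F(A)\to F(S^V\sma A)$ are null by an explicit homotopy. If $F^G$
were nonzero on some orbit, then (2), applied to an orbit of minimal
isotropy, would identify a null map with an isomorphism of nonzero groups.
Condition (2) is thus never extended beyond orbits, and no duality theorem
enters this direction. For necessity we invert $\xi$ using the unit of the
Atiyah duality, a possibility noted in \cite[Remark 3.10]{blumberg}.

The closest antecedent of the sufficiency argument is the work of Campion
\cite{campion}. He uses the rotation of $S^V\sma S^V$ to split a monoidal
$\infty$--category with duals into a factor where $S^V$ is invertible and a
factor where it is zero, and shows that the second factor vanishes in the
stable equivariant case. Our two steps follow that pattern. Cnossen
\cite[Section 4]{cnossen} proves a related characterization of stability for
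presentable $G$--categories. We use neither result. What is added here is a
direct argument for a single functor, which needs no splitting and no
hypothesis on the values of the functor on $H$--spaces. For finite groups,
Dotto and Moi \cite{dottomoi} give a different reformulation of Blumberg's
conditions by equivariant cubes.

Section~\ref{s:defs} fixes notation and states the classical results that we
quote. Theorem~\ref{t:main} is proved in Section~\ref{s:proof}, and
Proposition~\ref{p:counter} in the appendix.

\section{Basic definitions and a brief review of duality}\label{s:defs}

\subsection{Conventions on $\sW_G$--spaces}

Spaces are compactly generated and weak Hausdorff, maps and homotopies are
based, and subgroups are closed. An \emph{equivalence} is an equivariant map
which is a weak equivalence on all fixed point spaces. A \emph{finite
$H$--complex} is a based $H$--space of the $H$--homotopy type of a finite
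based $H$--CW--complex. Compact smooth $H$--manifolds admit finite
$H$--CW--structures, and finite complexes are closed under smash products,
mapping cones, restriction and induction \cite{illman,illman2}.

The prolongation of a $\sW_G$--space $Z$ to a based $H$--space $Y$ is the
coend
\begin{equation}\label{e:coend}
Z(Y)=\int^{A\in\sW_G}\Map_0(A,Y)\sma Z(A)
\end{equation}
with the diagonal $H$--action, as in \cite[Section 3.3]{blumberg}. It agrees
with $Z$ on $\sW_G$ and preserves $H$--maps and $H$--homotopies. We may
therefore let the variables in all our conditions range over finite complexes
in the sense just defined.

The structure map $C\sma Z(Y)\to Z(C\sma Y)$ is written
\[
x\sma z\longmapsto x\cdot z=Z(y\mapsto x\sma y)(z),
\]
so that $\sigma(z)(v)=v\cdot z$. We take $\hat Z(Y)$ to be the telescope
along a sequence $0=R_0\subset R_1\subset\cdots$ exhausting $U$.

\subsection{The maps $\xi$ and $\omega$}\label{s:maps}

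For a representation $P$, let $\rho\colon P\to S^P$ denote a radial map which
expands a small open ball about $0$ onto $P$ and sends its complement to the
basepoint.

Every orbit embeds in some $E\subset U$. Identify $G/H$ with the orbit of a
point $x_0\in E$ with stabilizer $H$, and write $E=L\oplus W$ for the
splitting into the tangent and normal spaces at $x_0$. For small $\epsilon$,
the open $\epsilon$--neighborhood $O$ of the orbit is tubular, with
projection $p\colon O\to G/H$. Its one-point compactification is
$T\cong G_+\sma_HS^W$. Using the ball of radius $\epsilon$, define the
\emph{Atiyah map}
\[
d\colon G/H_+\sma T\to S^E,\qquad d(m\sma y)=\rho(y-m),
\]
and the $H$--map $c=d(x_0\sma-)\colon T\to S^E$. Then
$\xi_X(z)(m)=Z(d\sma X)(m\cdot z)$. In other words, $\xi_X$ is adjoint to the
$H$--map $Z(c\sma X)$. On $G$--fixed points it is the composite
\begin{equation}\label{e:xi}
Z(T\sma X)^G\subset Z(T\sma X)^H\xrightarrow{\ Z(c\sma X)\ }Z(S^E\sma X)^H.
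\end{equation}

Now regard $L$ as an $H$--invariant complement to the Lie algebra of $H$ in
that of $G$. The \emph{Wirthm\"uller collapse} is the $H$--map
\[
u_X\colon G_+\sma_HX\to S^L\sma X
\]
which sends $[\exp l,x]$ to $\rho(l)\sma x$ for $l$ in a small ball, and
sends all other points to the basepoint. The map $\omega_X$ is adjoint to
$Z(u_X)$.

\subsection{Classical duality}

For finite $H$--complexes $B$ and $Y$, let
$\{B,Y\}^H=\colim_{R\subset U}[B\sma S^R,Y\sma S^R]^H$ be the group of stable
maps. Recall that $U$ is also complete as an $H$--universe.

\begin{defn}\label{d:dual}
An $H$--map $d\colon M\sma T\to S^E$, with $M$ and $T$ finite
$H$--complexes, is a \emph{duality} if
\[
d_\#\colon\{B,T\sma X\}^H\to\{M\sma B,S^E\sma X\}^H,\qquad
d_\#f=(d\sma X)\circ(M\sma f),
\]
is bijective for all finite $H$--complexes $B$ and $X$.
\end{defn}

We quote the following facts about ordinary stable maps. They are also
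background results in \cite{blumberg}, and we need them only for necessity.

\begin{thm}\label{t:lms}\leavevmode
\begin{enumerate}
\item[(i)] The Atiyah map $G/H_+\sma T\to S^E$ is a duality of
$G$--complexes \cite[III.4--5]{lms}.
\item[(ii)] Every finite $H$--complex $Y$ admits a duality $M\sma Y\to S^E$
\cite[III.2--4]{lms}. After suspending $M$, we may take $E$ to be a
$G$--representation.
\item[(iii)] For a finite $G$--complex $B$ and a finite $H$--complex $X$,
restriction to $H$ followed by $u_X$ is a bijection
$\{B,G_+\sma_HX\}^G\to\{B,S^L\sma X\}^H$ \cite[II.6]{lms}, \cite{may}.
\end{enumerate}
\end{thm}

\section{Continuous $G$--functors and their deloopings}\label{s:proof}

\subsection{Naive linearity}

Suppose that $Z$ satisfies (1). Then $\sigma$ is an equivalence for trivial
representations, and for each $H$ the groups
\[
Z^H_n(A)=\colim_k\pi_{n+k}\bigl(Z(A\sma S^k)^H\bigr),\qquad n\in\mathbb Z,
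\]
form a reduced homology theory on finite $G$--complexes. They equal
$\pi_n(Z(A)^H)$ for $n\geq0$, and the suspension isomorphism is induced by
the structure map. Note that an $H$--map between $G$--complexes induces a map
on $Z^H_*$, which depends only on its $H$--homotopy class.

The only cell induction in our argument is the following standard one.

\begin{lem}\label{l:min}
Let $h_*$ be a nonzero reduced $\mathbb Z$--graded homology theory on finite
$G$--complexes. There is a subgroup $H$ such that, for every
$H$--representation $P$, the inclusion
\[
G_+\sma_HS^{P^H}\longrightarrow G_+\sma_HS^P
\]
induces an isomorphism of nonzero graded groups on $h_*$.
\end{lem}

\begin{proof}
The theory is nonzero on some orbit. Closed subgroups satisfy the descending
chain condition, so there is a minimal $H$ with $h_*(G/H_+)\neq0$. The source
of the inclusion is a suspension of $G/H_+$. The target is obtained from it
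by attaching finitely many cells $G/K\times D^n$ with $K\subsetneq H$, and
$h_*(G/K_+)=0$ for such $K$.
\end{proof}

We will also need the classical fact that (1) follows from stability for the
trivial representation (compare \cite[17.9]{mmss}). We include a proof for
completeness.

\begin{lem}\label{l:exc}
If $\sigma\colon Z(A)\to\Omega Z(\Sigma A)$ is an equivalence for all $A$,
then $Z$ satisfies $(1)$.
\end{lem}

\begin{proof}
Put $Y=Z(-)^H$, and let
$A\xrightarrow{f}B\xrightarrow{i}C\xrightarrow{q}\Sigma A$ be the cofiber
sequence of a $G$--map. The homotopy fiber $P$ of $Y(i)$ consists of pairs
$(x,\gamma)$, where $\gamma$ is a path from $Y(i)x$ to the basepoint. The
cone coordinate gives $\alpha\colon Y(A)\to P$. The map
$\beta\colon P\to\Omega Y(\Sigma A)$ given by $\beta(x,\gamma)=Y(q)\gamma$
satisfies $\beta\alpha=\sigma$.

Define $k_t\colon C\to\Sigma B$ by $k_t(b)=t\sma b$ and
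$k_t(s\sma a)=\max(s,t)\sma f(a)$. The square $(s,t)\mapsto Y(k_t)\gamma(s)$
is constant on the sides $s=1$ and $t=1$. Its other two sides give a homotopy
\[
\sigma(x)\simeq Y(\Sigma f)\circ\beta(x,\gamma),
\]
continuous in $(x,\gamma)$. Since $\sigma$ is a natural equivalence, it
follows that $\pi_nY(A)\to\pi_nY(B)\to\pi_nY(C)$ is exact for every $f$. It
also follows that a class in $\pi_nP$ killed by $\beta$ dies in $\pi_nY(B)$,
and so comes from a class $y\in\pi_{n+1}Y(C)$ with $q_*y=0$. By exactness for
the map $i$, the class $y$ comes from $\pi_{n+1}Y(B)$, so its image in
$\pi_nP$ is zero. Thus $\beta$ and $\alpha$ are isomorphisms on $\pi_n$ for
$n\geq1$.

The map $\alpha$ for $f$ is equivalent to the loops on the map $\alpha$ for
$\Sigma f$, so it is a weak equivalence. In a homotopy pushout square the two
horizontal maps have equivalent cofibers, and (1) now follows by cancellation
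of homotopy pullbacks.
\end{proof}

\subsection{Compatibility with Atiyah duality is sufficient}

Fix a representation $V$, and let $F(A)$ be the homotopy fiber of
$\sigma\colon Z(A)\to\Omega^VZ(S^V\sma A)$. This defines a continuous
$G$--functor $F$. A point of $F(A)$ is a pair $(z,\gamma)$, where $z\in Z(A)$
and $\gamma$ is a path of maps
\[
\gamma_t\colon S^V\to Z(S^V\sma A),\qquad
\gamma_0(v)=v\cdot z,\qquad\gamma_1=*.
\]
The next lemma requires no hypothesis on $Z$.

\begin{lem}\label{l:rot}
The structure map $S^V\sma F(A)\to F(S^V\sma A)$ is $G$--null-homotopic.
\end{lem}

\begin{proof}
The structure map sends $w\sma(z,\gamma)$ to $(w\cdot z,\Gamma(-,w))$, where
\[
\Gamma_t\colon S^{V\oplus V}\to Z(S^{V\oplus V}\sma A),\qquad
\Gamma_t(v,w)=Z(x\sma a\mapsto x\sma w\sma a)\,\gamma_t(v).
\]
The group $SO(2)$ acts on $V\oplus V=V\otimes\R^2$, commuting with $G$. For
$r\in SO(2)$ put
\[
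\Gamma^r_t=Z(r^{-1}\sma A)\circ\Gamma_t\circ r.
\]
This does not change $\Gamma_0(v,w)=(v,w)\cdot z$ or $\Gamma_1=*$. A path in
$SO(2)$ starting at the identity therefore gives a $G$--homotopy of the
structure map. For $r(v,w)=(w,-v)$ we have $r^{-1}(x,-v)=(v,x)$, and hence
$\Gamma^r_t(v,w)=v\cdot\gamma_t(w)$. We have arrived at the stage $s=0$ of
the $G$--homotopy
\[
w\sma(z,\gamma)\longmapsto
\bigl(\gamma_s(w),\ (t,v)\mapsto v\cdot\gamma_{\max(s,t)}(w)\bigr),
\]
whose stage $s=1$ is the constant map.
\end{proof}

\begin{thm}\label{t:suff}
If $Z$ satisfies $(1)$, and satisfies $(2)$ for one embedding of each orbit,
then $Z$ is stable.
\end{thm}

\begin{proof}
The functor $S^V\sma-$ preserves homotopy pushouts, and $\Omega^V$ preserves
homotopy pullbacks and equivalences. Up to the order of the factors, the map
$\xi_X$ for $\Omega^VZ(S^V\sma-)$ is $\Omega^V\xi_{S^V\sma X}$. So
$\Omega^VZ(S^V\sma-)$ satisfies both hypotheses. Passing to homotopy fibers,
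so does $F$. By \eqref{e:xi} we obtain, for each $H$ and the chosen embedding
of $G/H$, isomorphisms
\begin{equation}\label{e:iso}
(c\sma X)_*\colon F^G_*(T\sma X)\xrightarrow{\ \cong\ }F^H_*(S^E\sma X).
\end{equation}

We first show that $F^G_*=0$. Suppose not, choose $H$ as in
Lemma~\ref{l:min}, and let $N=V^H$ with trivial $G$--action. The inclusion
$i\colon S^N\to S^V$ is an $H$--map. For $m=gx_0$ and $v\in N$ put $mv=gv$,
and consider the $G$--map
\[
j\colon T\sma S^N\to T\sma S^V,\qquad j(y\sma v)=y\sma p(y)v.
\]
We claim that the square
\[
\begin{CD}
F^G_*(T\sma S^N) @>{j_*}>> F^G_*(T\sma S^V)\\
@V{(c\sma1)_*}V{\cong}V @V{\cong}V{(c\sma1)_*}V\\
F^H_*(S^E\sma S^N) @>{(1\sma i)_*}>> F^H_*(S^E\sma S^V)
\end{CD}
\]
commutes. Indeed, $c$ is trivial outside the ball $|y-x_0|<\epsilon$, and
over this ball the formula
\[
y\sma v\longmapsto c(y)\sma p\bigl(x_0+t(y-x_0)\bigr)v
\]
defines an $H$--homotopy from $c\sma i$ to $(c\sma1)\circ j$. It is
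continuous at the basepoint because $G$ acts on $V$ by isometries.

The map $j$ is the inclusion
$G_+\sma_HS^{W\oplus N}\to G_+\sma_HS^{W\oplus V}$. Since $W\oplus N$ and
$W\oplus V$ have the same $H$--fixed points, Lemma~\ref{l:min} shows that the
top arrow is an isomorphism of nonzero graded groups. On the other hand,
precompose the bottom arrow with the suspension isomorphism for $S^N$. The
result is induced by the $H$--fixed points
\[
S^N\sma F(A)^H\longrightarrow F(S^V\sma A)^H,\qquad A=S^E\sma S^k,
\]
of the structure maps, which are null by Lemma~\ref{l:rot}. So the bottom
arrow is zero. This is a contradiction, and therefore $F^G_*=0$.

Now let $H$ be arbitrary. By \eqref{e:iso}, the theory $F^H_*$ vanishes on
$S^E\sma G/K_+\cong G_+\sma_KS^E$ for every $K$. By Lemma~\ref{l:min} it is
zero.

Hence $\sigma_A^H$ is an isomorphism on $\pi_n$ at the basepoint for all
$A$, $H$ and $n\geq1$. By (1), the map $\sigma_A$ is equivalent to
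$\Omega\sigma_{\Sigma A}$, so it is an equivalence.
\end{proof}

\subsection{Compatibility with Atiyah duality is necessary}

The idea is to treat a map $B\to Z(Y)$ as though it were a map from $B$ to
$Y$. For any $\sW_G$--space $Z$ and finite $H$--complexes $B$ and $Y$, set
\[
\zm{B,Y}^H=\colim_{R\subset U}[B\sma S^R,Z(Y\sma S^R)]^H=[B,\hat Z(Y)]^H.
\]
If $Z$ is stable and $Y$ is a $G$--complex, this is just $[B,Z(Y)]^H$.
Elements of $\zm{B,Y}^H$ can be composed on either side with stable maps. For
a finite $H$--complex $C$, the formula $(C\sma f)(x\sma b)=x\cdot f(b)$
defines an operation
\[
C\sma-\colon\zm{B,Y}^H\to\zm{C\sma B,C\sma Y}^H,
\]
which is associative and respects composition with stable maps. It has two
further properties.

\begin{itemize}
\item \emph{Suspension.} The operation $S^E\sma-$ is bijective. For stable
$Z$ and $H=G$, which is the only case needed in this subsection, this is the
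definition of stability. In general it is the standard fact that the adjoint
structure map $\mathbf X\to\Omega^E\mathbf X(E\oplus-)$ of an orthogonal
$H$--spectrum is an isomorphism on homotopy groups
\cite[Proposition 3.1.25]{schwede}, applied to
$\mathbf X(R)=\Map_0(B,Z(Y\sma S^R))$.
\item \emph{Interchange.} For a stable map $k\colon C\to C'$ we have
\[
(k\sma Y)\circ(C\sma f)=(C'\sma f)\circ(k\sma B).
\]
If $k$ is a map of spaces, both sides send $x\sma b$ to $k(x)\cdot f(b)$. The
general case reduces to this one by suspension.
\end{itemize}

These properties suffice for the usual argument by which a duality yields an
adjunction \cite[III.1]{lms}.

\begin{lem}\label{l:dual}
If $d\colon M\sma T\to S^E$ is a duality of finite $H$--complexes, then
\[
d_\#\colon\zm{B,T\sma X}^H\to\zm{M\sma B,S^E\sma X}^H,\qquad
d_\#f=(d\sma X)\circ(M\sma f),
\]
is bijective for all finite $H$--complexes $B$ and $X$.
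\end{lem}

\begin{proof}
Write $S=S^E$ and omit the symbol $\sma$. By Definition~\ref{d:dual} there is
a stable map $\eta\colon S\to TM$ for which $(dM)\circ(M\eta)$ is the
transposition $\tau\colon MS\to SM$. The stable map
$\theta=(Td)\circ(\eta T)\colon ST\to TS$ is then invertible. Indeed,
$d_\#\theta=(Sd)\circ(\tau T)$ is the map $(m,s,t)\mapsto(s,d(m,t))$. By a
rotation this is homotopic to $(m,s,t)\mapsto(d(m,t),-s)$, so $\theta$ is the
class of $(s,t)\mapsto(t,-s)$.

Define $\zeta\colon\zm{MB,SX}^H\to\zm{SB,TSX}^H$ by
$\zeta g=(Tg)\circ(\eta B)$. Interchange gives
\begin{align*}
\zeta(d_\#f)&=(TdX)\circ(TMf)\circ(\eta B)=(\theta X)\circ(Sf),\\
d_\#(\zeta g)&=(dSX)\circ(MTg)\circ(M\eta B)=(Sg)\circ(\tau B).
\end{align*}
By suspension, the right-hand sides are bijective functions of $f$ and $g$.
The first line shows that $\zeta$ is surjective and the second that it is
injective. The first line then shows that $d_\#$ is bijective.
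\end{proof}

\begin{rem}\label{r:test}
A $G$--map between $G$--spaces equivalent to loop spaces is an equivalence if
it is bijective on $[B,-]^G$ for all finite $G$--complexes $B$. To see this,
take $B=G/K_+$ and $B=(G/K\times S^n)_+$, and recall that the components of a
loop space are simple.
\end{rem}

\begin{thm}\label{t:nec}
A stable $\sW_G$--space satisfies $(1)$ and $(2)$.
\end{thm}

\begin{proof}
Lemma~\ref{l:exc} gives (1). On $[B,-]^G$ the map $\xi_X$ induces $d_\#$,
where $d$ is the Atiyah map. So (2) follows from Theorem~\ref{t:lms}(i),
Lemma~\ref{l:dual} and Remark~\ref{r:test}.
\end{proof}

\subsection{Reformulation via the Wirthm\"uller map}

We begin with the standard comparison of the two collapse maps; see also
\cite[Lemma 3.13]{blumberg}.

\begin{lem}\label{l:comp}
Let $A$ be a finite $G$--complex and $X$ a finite $H$--complex, and identify
$G_+\sma_H(X\sma A)$ with $(G_+\sma_HX)\sma A$. There are $H$--homotopies
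$u_{X\sma A}\simeq u_X\sma A$ and $u_{S^W}\simeq c$. Consequently
$\omega_{S^W\sma A}$ is identified, up to $G$--homotopy, with $\xi_A$.
\end{lem}

\begin{proof}
The first homotopy is
$[\exp l,x]\sma a\mapsto\rho(l)\sma x\sma\exp(-tl)a$. The maps $u_{S^W}$ and
$c$ are the collapse maps for the $H$--equivariant charts
\[
(l,w)\mapsto\exp(l)(x_0+w)\qquad\text{and}\qquad(l,w)\mapsto x_0+lx_0+w
\]
of $O$ at $x_0$. Shrinking a chart does not change the homotopy class of its
collapse map. The two charts have the same derivative at $0$, so on a small
ball the linear homotopy between them is an equivariant isotopy. This gives
the second homotopy. For the last statement, apply $Z$ and take adjoints.
\end{proof}

\begin{prop}\label{p:wirth}
Let $Z$ be any $\sW_G$--space, $B$ a finite $G$--complex and $X$ a finite
$H$--complex. Restriction to $H$ followed by $u_X$ is a bijection
\[
\zm{B,G_+\sma_HX}^G\longrightarrow\zm{B,S^L\sma X}^H.
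\]
\end{prop}

\begin{proof}
By Theorem~\ref{t:lms}(ii) there is a duality
$d\colon M\sma(S^L\sma X)\to S^E$ of $H$--complexes, with $E$ a
$G$--representation. Put $M'=G_+\sma_HM$ and $X'=G_+\sma_HX$, and let
$d'\colon M'\sma X'\to S^E$ be the $G$--map extending $d\circ(M\sma u_X)$.
For a finite $G$--complex $A$, the map $d'_\#$ is the composite
\begin{multline*}
\zm{B,X'\sma A}^G\xrightarrow{(u_X\sma A)_*}\zm{B,S^L\sma X\sma A}^H\\
\xrightarrow{\ d_\#\ }\zm{M\sma B,S^E\sma A}^H\cong\zm{M'\sma B,S^E\sma A}^G.
\end{multline*}
The same factorization holds for ordinary stable maps. There the first arrow
is bijective by Theorem~\ref{t:lms}(iii) and Lemma~\ref{l:comp}, so $d'$ is a
duality. Returning to $Z$, Lemma~\ref{l:dual} shows that both $d_\#$ and
$d'_\#$ are bijective. Now take $A=S^0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Theorems~\ref{t:suff} and~\ref{t:nec} show that (a) and (b) are equivalent,
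and that one embedding of each orbit suffices.

Assume (a). On $[B,-]^G$ the composite
\[
Z(G_+\sma_HX)\xrightarrow{\ \omega_X\ }\Map_H(G_+,Z(S^L\sma X))
\longrightarrow\Map_H(G_+,\hat Z(S^L\sma X))
\]
induces the bijection of Proposition~\ref{p:wirth}. Its source and target are
equivalent to loop spaces, so it is an equivalence by Remark~\ref{r:test}.
This proves (d). The map $Z(Y)\to\hat Z(Y)$ is an equivalence of $H$--spaces
when $Y$ is a finite $G$--complex, and hence when $Y$ is an $H$--homotopy
retract of one. Since $\Map_H(G_+,-)$ preserves equivalences, (c) follows.

Assume (c). For a finite $G$--complex $A$, the space
$S^L\sma S^W\sma A=S^E\sma A$ is a finite $G$--complex. So
$\omega_{S^W\sma A}$ is an equivalence, and Lemma~\ref{l:comp} gives (b).

Assume (d). The case $H=G$ says that $Z(A)\to\hat Z(A)$ is an equivalence, so
that $[B,Z(A)]^G=\zm{B,A}^G$. The suspension property and
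Remark~\ref{r:test} then give (a).

Finally, if $G$ is finite then $L=0$ and $u_X$ retracts $G_+\sma_HX$ onto
$X$. In this case the restriction in (c) is vacuous.
\end{proof}

\appendix

\section{The failure of the unrestricted Wirthm\"uller condition for $G=S^1$}

The example uses the fact that a connected group acts trivially on the
homology of a $G$--space, whereas a finite subgroup $H$ can act nontrivially
on the homology of an $H$--space.

\begin{proof}[Proof of Proposition~\ref{p:counter}]
Let $D=\bigcup_nS^{\R^n}$, based at $\infty$, with the involution
$x\mapsto-x$. The space $D$ is contractible, and the involution has fixed set
$S^0$. For $A\in\sW_G$ define
\[
Z(A)=\widetilde H_2(A;\F_3)\sma_{\{\pm1\}}D,
\]
where the homology group is regarded as a discrete set based at $0$. Give
$Z(A)$ the trivial $G$--action. This functor is based. It is continuous
because $f\mapsto\widetilde H_2(f;\F_3)$ is locally constant on
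$\Map_0(A,B)$. It is equivariant because $G$ is connected, so that $gfg^{-1}$
is homotopic to $f$. Since $-1$ acts freely on nonzero homology classes,
$Z(A)$ is a finite wedge of copies of $D$. It is therefore
$G$--contractible, and $Z$ is stable.

Let $H\subset S^1$ have order $2$, with generator $h$, and let $X$ be the
sphere of the sign representation. Here $L=\R$ is trivial, so $Y=S^L\sma X$
is a $2$--sphere on which $h$ acts by a reflection $r$. Give $S^2\in\sW_G$
the trivial action, and let $e\colon S^2\to Y$ be the identity of underlying
spaces. By the Yoneda lemma, $z\mapsto[e,z]$ identifies $Z(S^2)\cong D$ with
the coend \eqref{e:coend}. The action is given by
\[
h[e,z]=[e\circ r,z]=[e,Z(r)z].
\]
As $r$ has degree $-1$, the map $Z(r)$ is the involution of $D$. Thus
\[
\Map_H(G_+,Z(S^L\sma X))^G=Z(Y)^H=S^0,
\]
while $Z(G_+\sma_HX)^G$ is contractible. So $\omega_X$ is not an equivalence.
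\end{proof}

\begin{rem}
The map $e$ is an isomorphism in $\sW_H$, so the same calculation applies to
every $\sW_H$--space extending $Z$. The step of \cite{blumberg} that fails is
Lemma 3.15, which passes from a stable equivalence to an equivalence of
zeroth spaces. That passage uses that $\{Z(S^L\sma X\sma S^V)\}$ is an
$\Omega$--$H$--prespectrum, which does not follow from the corresponding
property for $G$--complexes.
\end{rem}

\begin{thebibliography}{99}

\bibitem{blumberg} A.\,J. Blumberg, \emph{Continuous functors as a model for
the equivariant stable homotopy category}, Algebr. Geom. Topol. 6 (2006),
2257--2295.

\bibitem{campion} T.\,F. Campion, \emph{Free duals and a new universal
property for stable equivariant homotopy theory}, arXiv:2302.04207.

\bibitem{cnossen} B. Cnossen, \emph{Twisted ambidexterity in equivariant
homotopy theory}, arXiv:2303.00736.

\bibitem{dottomoi} E. Dotto and K. Moi, \emph{Homotopy theory of
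$G$--diagrams and equivariant excision}, arXiv:1403.6101.

\bibitem{illman} S. Illman, \emph{The equivariant triangulation theorem for
actions of compact Lie groups}, Math. Ann. 262 (1983), 487--501.

\bibitem{illman2} S. Illman, \emph{Restricting the transformation group in
equivariant CW complexes}, Osaka J. Math. 27 (1990), 191--206.

\bibitem{lms} L.\,G. Lewis, J.\,P. May and M. Steinberger, \emph{Equivariant
stable homotopy theory}, Lecture Notes in Math. 1213, Springer, 1986.

\bibitem{mmss} M.\,A. Mandell, J.\,P. May, S. Schwede and B. Shipley,
\emph{Model categories of diagram spectra}, Proc. London Math. Soc. 82
(2001), 441--512.

\bibitem{may} J.\,P. May, \emph{The Wirthm\"uller isomorphism revisited},
Theory Appl. Categ. 11 (2003), 132--142.

\bibitem{mmo} J.\,P. May, M. Merling and A.\,M. Osorno, \emph{Equivariant
infinite loop space theory: the space level story}, arXiv:1704.03413.

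\bibitem{schwede} S. Schwede, \emph{Global homotopy theory}, New Math.
Monogr. 34, Cambridge Univ. Press, 2018.

\bibitem{segal} G. Segal, \emph{Categories and cohomology theories}, Topology
13 (1974), 293--312.

\bibitem{segal2} G. Segal, \emph{Some results in equivariant homotopy
theory}, preprint, 1978.

\bibitem{shimakawa} K. Shimakawa, \emph{Infinite loop $G$--spaces associated
to monoidal $G$--graded categories}, Publ. Res. Inst. Math. Sci. 25 (1989),
239--262.

\end{thebibliography}

\end{document}
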